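\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\PP}{\mathbb{P}^{3}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\Hilb}{\mathrm{Hilb}}

\title[Moduli components of rank 2 sheaves on $\mathbb{P}^{3}$]{Moduli components of rank 2 semistable sheaves on $\mathbb{P}^{3}$ from arbitrary reflexive sheaves and space curves}
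\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct irreducible components of the Gieseker--Maruyama moduli schemes of rank 2 sheaves on $\PP$ by elementary transformations along a curve and $s$ points. The construction starts from any component of the moduli stack of $\mu$-semistable reflexive sheaves and any component of the Hilbert scheme of integral curves, subject only to a condition which is necessary for stability. Both components may be non-reduced, and the multiplicity of the resulting component is the product of their multiplicities. The number $s$ is bounded by one linear inequality. If both components have the expected dimension, then no generically reduced component of this kind exists beyond the bound. As an application, the moduli scheme with $c_1=c_3=0$ and $c_2\geq 14$ has at least twelve generically non-reduced components.
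\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic $0$. For $e\in\{0,-1\}$ let $\cM(e,k,c)$ denote the Gieseker--Maruyama moduli scheme of semistable rank-2 sheaves on $\PP$ with $(c_1,c_2,c_3)=(e,k,c)$, and put $\cM(k)=\cM(0,k,0)$. We write $\Sing(E)$ for the set of points where a sheaf $E$ fails to be locally free. The \textit{multiplicity} of an irreducible component of a scheme is the length of the local ring of the scheme at the generic point of the component; for a stack it is computed in a smooth atlas. Thus multiplicity one means generic smoothness. The genus of a curve is its arithmetic genus, and a \textit{translate} of a subscheme of $\PP$ is its image under an element of $\mathrm{PGL}(4)$.

We study the components of $\cM(e,k,c)$ whose general sheaf $E$ is an \textit{elementary transform}
\begin{equation}\label{main}
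0\longrightarrow E\longrightarrow F\longrightarrow L\oplus\OO_W\longrightarrow 0 .
\end{equation}
Here $F$ is a $\mu$-semistable reflexive sheaf, $L$ is a line bundle on an integral curve $C$ of degree $d$ and genus $g$, and $W$ is a set of $s$ points. The sets $\Sing(F)$, $C$, $W$ are pairwise disjoint.

Jardim, Markushevich and Tikhomirov \cite{JMT} found such components with $F$ an instanton bundle, $C$ a complete intersection and $s=0$. They also found components obtained by transformations along points alone. The case of a line together with points was treated by Ivanov and Tikhomirov \cite{IT} in $\cM(3)$. Almeida, Jardim and Tikhomirov \cite{AJT} extended it to both values of $e$ and to smooth components of stable reflexive sheaves having the expected dimension.

The closest result to ours is the theorem of Ivanov \cite[Thm.~1]{I} on $\cM(k)$. There $F$ runs through one of two explicit series $\mathcal{S}_{a,b,c}$, $\mathcal{V}_m$ of families with $\Ext^2(F,F)=0$. With $c_3(F)=2n$, a generically smooth component is obtained if $C$ is a smooth rational curve and $s<n$, or if $C$ is a smooth complete intersection of positive genus and $s\leq n$; for $\mathcal{V}_m$ one also requires $m<d$. Later Lavrov \cite{L} took $F=\OO_{\PP}^{2}$, $s=0$ and $C$ in Mumford's component of the Hilbert scheme, and obtained a generically non-reduced component of $\cM(14)$. For $0$-dimensional quotients, Almeida, Bignami, Jardim and Ricolfi \cite{ABJR} recently identified $\cM(-1,1,c)$ with a relative Quot scheme.

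In this paper we remove the restrictions on $F$ and $C$, and enlarge the range of $s$. Let $\cR$ be \textit{any} irreducible component of the stack of $\mu$-semistable reflexive rank-2 sheaves with $c_1=e$, and let $\cH$ be \textit{any} irreducible component of the Hilbert scheme of integral curves. We assume only the condition (\ref{stab}) below, without which no sheaf (\ref{main}) is stable; it holds if $\cR$ contains a $\mu$-stable sheaf or $c_2(\cR)<d$. Our main result, Theorem~\ref{Main}, says that sheaves (\ref{main}) with $F\in\cR$ and $C\in\cH$ are dense in some component of $\cM(e,c_2(\cR)+d,c)$ whenever
\begin{equation}\label{bound}
2s\ \leq\ c_3(\cR)-c+g-1 .
\end{equation}
We compute the dimension of this component and show that its multiplicity is the product of the multiplicities of $\cR$ and $\cH$. It is unique if $\deg L>g$. For $\cM(k)$ the bound reads $s\leq n+(g-1)/2$, so it improves on \cite{I} already for every complete intersection of genus at least $3$.

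The bound (\ref{bound}) is optimal in the following sense. Suppose that it fails and that $\cR$ and $\cH$ have the expected dimension. Then there is no generically reduced component of this kind, and for $g<4d$ there is none at all. If $\cH$ has excess dimension, components beyond (\ref{bound}) can exist (Remark~\ref{excess}); we do not classify them.

The proof has two parts. First we show that the vanishing $\HH^1(L^2(-e-4))=0$ alone forces every infinitesimal deformation of $E$ to be an elementary transform. The Serre dual form of this vanishing is one of the conditions in the tangent space computations of \cite{JMT,I,L}. Then we construct quotients $F\twoheadrightarrow L$ with this vanishing in every degree allowed by Riemann--Roch. The degree can be as small as about $g/2+2d$, so one cannot take a general line bundle $L$. As in \cite{JMT,I} we specialize the curve to a union of lines. To handle an arbitrary curve, we use the cone over its plane section, realized as a reduced curve finite over $\PP$.

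Section 2 deals with restrictions of reflexive sheaves to curves. In Section 3 we compare elementary transformation data with the moduli of their kernels. Section 4 contains the main theorem and its applications.

\section{Reflexive rank-2 sheaves and their restrictions}

Fix $e\in\{0,-1\}$. Let $\fM$ be the algebraic stack of $\mu$-semistable torsion-free rank-2 sheaves on $\PP$ with $c_1=e$, and $\fR\subset\fM$ the open substack of reflexive sheaves. For $F\in\fR$ the set $\Sing(F)$ is finite \cite{SRS}. By the Grauert--M\"ulich theorem \cite[Thm.~3.1.2]{HL}, any $G\in\fM$ restricts to a general line as $\OO\oplus\OO(e)$. Put
$$
\nu(k)=8k-4-2e^2,\qquad \tau(G)=\dim\Ext^1(G,G)-\dim\Hom(G,G).
$$
Since $\Ext^3(G,G)=\Hom(G,G(-4))^{\vee}=0$, Riemann--Roch and deformation theory give
\begin{equation}\label{deformation}
\nu(c_2(G))\ \leq\ \dim_G\fM\ \leq\ \tau(G)=\nu(c_2(G))+\dim\Ext^2(G,G),
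\end{equation}
and $\dim_G\fM=\tau(G)$ at smooth points. These are dimensions of stacks. The stable locus of $\fM$ is a $\mathbb{G}_m$-gerbe over the stable loci of the moduli schemes, so there the dimension of the scheme is larger by one, and the multiplicities agree.

\begin{Definition}
Let $V$ be a rank-2 vector bundle on a projective scheme $X$ of dimension at most $1$. We denote by $\Inv(V)$ the open subscheme of the Quot scheme of $V$ formed by the invertible quotients $\phi:V\twoheadrightarrow L$, that is, by the sections of $\mathbf{P}(V)\to X$. To such a quotient we attach the line bundle
$$
T=\sHom(\ker\phi,L)\simeq L^{2}\otimes(\det V)^{-1}.
$$
\end{Definition}

Recall that the Quot scheme has tangent space $\Hom(K,V/K)$ at $K\subset V$, and that in a flat family it is smooth over the base at this point if $\Ext^1(K,V/K)=0$ (see \cite[Sect.~2.2]{HL}). So $\Inv(V)$ has tangent space $\HH^0(T)$, and in a flat family of pairs $(X,V)$ it is smooth over the base, of relative dimension $\chi(T)$, wherever $\HH^1(T)=0$.

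In the rest of this section $C\subset\PP$ is an integral curve of degree $d$ and genus $g$, with dualizing sheaf $\omega_C$. The first lemma is the classical construction of sweeping out the cone (see \cite{P}). We apply it to the full section ring, which gives a reduced limit, a branchvariety in the sense of \cite{AK}.

\begin{Lemma}\label{cone}
There are a flat projective family $\mathcal{X}\to\mathbb{A}^1$ with fibers $X_t$ and a finite $\mathbb{A}^1$-morphism $f:\mathcal{X}\to\PP\times\mathbb{A}^1$ with the following properties.
\begin{itemize}
\item[(i)] For $t\neq0$ the morphism $f_t$ maps $X_t$ isomorphically onto a translate of $C$.
\item[(ii)] The curve $X_0$ is reduced. It has $d$ irreducible components $\Lambda_1,\dots,\Lambda_d$, which $f_0$ maps isomorphically onto distinct lines.
\item[(iii)] There are line bundles on $\mathcal{X}$ with any prescribed degrees on the $\Lambda_i$.
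\end{itemize}
\end{Lemma}

\begin{proof}
Choose coordinates so that the plane $x_0=0$ meets $C$ transversally in $\Gamma=\{p_1,\dots,p_d\}$. The graded domain $R=\bigoplus_{j\geq0}\HH^0(\OO_C(j))$ is finite over $\Bbbk[x_0,\dots,x_3]$ and free over $\Bbbk[x_0]$. Hence the algebra
$$
\mathcal{A}=R[u,t]/(x_0-tu),\qquad \deg u=1,\quad \deg t=0,
$$
is finite over $\Bbbk[t][u,x_1,x_2,x_3]$ and free over $\Bbbk[u,t]$. Put $\mathcal{X}=\Proj\mathcal{A}$ and $f=(u:x_1:x_2:x_3)$. For $t\neq0$ we have $X_t=\Proj R=C$ and $f_t=(x_0/t:x_1:x_2:x_3)$, which gives (i).

Restriction to $\Gamma$ embeds $\overline{R}=R/x_0R$ in $\bigoplus_{j\geq0}\HH^0(\OO_\Gamma(j))=\prod_{i=1}^d\Bbbk[z_i]$. The projection of $\overline{R}$ to each factor is onto, since some coordinate is nonzero at $p_i$. Therefore $X_0=\Proj\overline{R}[u]$ is reduced and is the union of the curves $\Lambda_i=\Proj\Bbbk[z_i,u]$. The morphism $f_0$ identifies $\Lambda_i$ with the line through $(1:0:0:0)$ and $p_i$. This gives (ii).

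Finally, the Cartier divisor $\{u=0\}\subset\mathcal{X}$ is $\Gamma\times\mathbb{A}^1$. Its connected component $\{p_i\}\times\mathbb{A}^1$ has degree $1$ on $\Lambda_i$ and degree $0$ on the other $\Lambda_j$, which gives (iii).
\end{proof}

\begin{Lemma}\label{start}
For any $F\in\fR$ there is a translate $C'$ of $C$, disjoint from $\Sing(F)$, such that the bundle $V=F|_{C'}$ has the following properties.
\begin{itemize}
\item[(i)] $\HH^1(V^{\vee}\otimes M)=0$ for some line bundle $M$ of degree $g-1$ on $C'$.
\item[(ii)] $V$ has an invertible quotient with $\HH^1(T(-1))=\HH^0(T(-2))=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Compose the morphism $f$ of Lemma~\ref{cone} with a general element of $\mathrm{PGL}(4)$. Then each line $f_0(\Lambda_i)$ is general. So $f_t(X_t)$ misses $\Sing(F)$ for $t$ in a neighborhood of $0$, and the bundle $V_0=f_0^*F$ restricts to each $\Lambda_i$ as $\OO\oplus\OO(e)$. Twists on $X_0$ will be taken with respect to $f_0^*\OO(1)$.

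Let $Y_i$ be the reduced curve $\Lambda_1\cup\dots\cup\Lambda_i$. For $i\geq2$ let $D_i$ be the finite scheme $Y_{i-1}\cap\Lambda_i$ and $r_i$ its length; put $r_1=0$. The exact triples
$$
0\longrightarrow\OO_{\Lambda_i}(-r_i)\longrightarrow\OO_{Y_i}\longrightarrow\OO_{Y_{i-1}}\longrightarrow0
$$
give a filtration of $\OO_{Y_i}$ with factors $\OO_{\Lambda_j}(-r_j)$, $j\leq i$. Since $\chi(\OO_{X_0})=1-g$, we get $\sum_{i=1}^d(r_i-1)=g-1$.

Take a line bundle on $\mathcal{X}$ of degree $r_i-1$ on each $\Lambda_i$, and denote its restriction to $X_t$ by $M_t$. Then $V_0^{\vee}\otimes M_0$ has a filtration with factors $\OO_{\Lambda_i}(-1)\oplus\OO_{\Lambda_i}(-1-e)$, so its $\HH^1$ vanishes. By semicontinuity (i) holds on $X_t$ for general $t$.

For (ii), let $a_i\in\{r_i,r_i+1\}$ be the integer congruent to $e$ modulo $2$. Let $I_i\subset\Inv(V_0|_{Y_i})$ be the open subscheme where $\deg T|_{\Lambda_j}=a_j$ for all $j\leq i$. At any point of $I_i$ the bundle $T$ has a filtration with factors $\OO_{\Lambda_j}$ or $\OO_{\Lambda_j}(1)$. Hence
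\begin{equation}\label{vanishing}
\HH^1(Y_i,T(-1))=\HH^0(Y_i,T(-2))=0 .
\end{equation}
For the same reason $\HH^1(Y_i,T)=0$, so $I_i$ is smooth. We prove by induction that $I_i\neq\emptyset$.

Let $J_i$ be the scheme of invertible quotients of $V_0|_{\Lambda_i}=\OO\oplus\OO(e)$ of degree $(a_i+e)/2$. This degree is a non-negative integer, so $J_i$ is non-empty. At its points $T=\OO_{\Lambda_i}(a_i)$, so it is smooth. In particular $I_1=J_1\neq\emptyset$. Let $i\geq2$, assume $I_{i-1}\neq\emptyset$, and consider the restriction morphisms
$$
I_{i-1}\overset{\alpha}{\longrightarrow}\Inv(V_0|_{D_i})\overset{\beta}{\longleftarrow}J_i .
$$
Their target is smooth. It is irreducible, being the image of an open subset of the vector space $\Hom(V_0|_{D_i},\OO_{D_i})$. The differentials of $\alpha$ and $\beta$ are the restrictions of sections of $T$ to $D_i$.

The differential of $\beta$ is onto because $\HH^1(\OO_{\Lambda_i}(a_i-r_i))=0$. To treat $\alpha$, choose a plane containing $f_0(\Lambda_i)$ and none of the other lines. It cuts out on $Y_{i-1}$ a finite Cartier divisor $D$ which contains $D_i$ as a subscheme. By (\ref{vanishing}) the map $\HH^0(Y_{i-1},T)\to\HH^0(T|_D)$ is onto, and so is $\HH^0(T|_D)\to\HH^0(T|_{D_i})$. Thus $\alpha$ and $\beta$ are smooth. Their images are non-empty open subsets of an irreducible scheme, so they meet. Two sections of $\mathbf{P}(V_0)$ over $Y_{i-1}$ and $\Lambda_i$ which agree on the scheme-theoretic intersection $D_i$ glue to a section over $Y_i$. Hence $I_i\neq\emptyset$.

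At a point of $I_d$ the relative scheme of invertible quotients is smooth over $\mathbb{A}^1$. So this quotient deforms to a general fiber $X_t$, and (\ref{vanishing}) persists by semicontinuity.
\end{proof}

Next we raise the degree of the quotient one unit at a time. The step is a Quot scheme version of attaching a fiber to a section and smoothing the union, as in \cite{GHS}.

\begin{Lemma}\label{all degrees}
Let $V$ be as in Lemma~\ref{start}. For every integer $\ell$ with $2\ell\geq g-1+(e+4)d$, the bundle $V$ has an invertible quotient of degree $\ell$ with $\HH^1(T(-4))=0$.
\end{Lemma}

\begin{proof}
We write $C$ for $C'$. Call an invertible quotient \textit{good} if
$$
\HH^1(T)=0\qquad\text{and}\qquad h^1(T(-4))=\max\{0,-\chi(T(-4))\}.
$$
In degree $\ell$ we have $\chi(T(-4))=2\ell-(e+4)d+1-g$. The quotient of Lemma~\ref{start}(ii) is good and has $\chi(T(-4))<0$. So it suffices to pass from a good quotient $L=V/K$ to a good quotient of degree $\deg L+1$.

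Let $p$ be a general, hence smooth, point of $C$. Put $T^{+}=T\otimes\OO_C(2p)$. The dual of $\HH^1(T^{+}(-4))$ consists of the elements of $\Hom(T(-4),\omega_C)$ which vanish to order at least $2$ at $p$. The sheaf $\omega_C$ is torsion-free of rank one, and in characteristic $0$ a non-constant rational function has nonzero differential at a general point. Therefore
\begin{equation}\label{drop}
h^1(T^{+}(-4))=\max\{0,h^1(T(-4))-2\}=\max\{0,-\chi(T^{+}(-4))\}.
\end{equation}
Also $\HH^1(T^{+})=0$.

Consider the subsheaf $K'=K\otimes\OO_C(-p)\subset V$. The quotient $V/K'$ is an extension of $L$ by $\OO_p$. So $\Ext^1(K',V/K')=\HH^1(T\otimes\OO_C(p))=0$, the Quot scheme is smooth at $K'$, and its tangent space maps onto $\Hom(K',L)=\HH^0(T\otimes\OO_C(p))$. Since $\HH^1(T)=0$, the last space contains a section which is nonzero at $p$. Choose a smooth irreducible curve $S$ in the Quot scheme through the point $0=[K']$ whose tangent vector maps to such a section. After shrinking $S$, the universal subsheaf $\mathcal{K}$ on $C\times S$ is invertible.

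Let $z$ and $t$ be local parameters at $p\in C$ and $0\in S$. Take a basis of $V$ near $p$ whose first vector generates $K$. Near $(p,0)$ the sheaf $\mathcal{K}$ has a generator of the form
$$
(z+tv,\ tw),\qquad w(p,0)\neq0,
$$
where $v$ and $w$ are regular functions. Hence $(p,0)$ is an isolated point of the zero locus of the map $\mathcal{K}\to V\boxtimes\OO_S$. This locus is proper over $S$ and has no other point over $0$, so it does not dominate $S$. Thus $V/\mathcal{K}_t$ is invertible of degree $\deg L+1$ for general $t\in S$. The associated bundles $\det V\otimes\mathcal{K}_t^{-2}$ specialize to $T^{+}$. By (\ref{drop}) and semicontinuity the general quotient $V/\mathcal{K}_t$ is good.
\end{proof}

The last lemma of this section is needed only for uniqueness. For smooth curves and sufficiently large degree, irreducibility is due to Popa and Roth \cite{PR}. We use Hopf's lemma: if $A$ and $B$ are nonzero finite-dimensional vector spaces and a bilinear map $A\times B\to N$ has no zero divisors, then $\dim N\geq\dim A+\dim B-1$.

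\begin{Lemma}\label{irreducible}
Let $V$ be a rank-2 bundle on $C$ with $\deg V\leq0$ such that $\HH^1(V^{\vee}\otimes M)=0$ for some $M\in\Pic^{g-1}(C)$. Let $\ell\geq g+1$. If the scheme $\Inv_\ell(V)$ of invertible quotients of degree $\ell$ is non-empty, then it is irreducible and dominates $\Pic^{\ell}(C)$.
\end{Lemma}

\begin{proof}
Here $\deg T>2g-2$, so $\HH^1(T)=0$ and $\Inv_\ell(V)$ is smooth. The locus where $\HH^1(V^{\vee}\otimes L)=0$ is open in a projective bundle over an open subset of $\Pic^{\ell}(C)$. It suffices to show that this locus meets every component. Suppose that it misses a component $I$. Let $Y$ be the closure of the image of $I$ in $\Pic^{\ell}(C)$, let $L\in Y$ be general, and let $N\subset\HH^0(\omega_C)$ be the conormal space of $Y$ at $L$. Put
$$
A=\HH^0(V^{\vee}\otimes L),\qquad B=\Hom(V^{\vee}\otimes L,\omega_C)=\HH^1(V^{\vee}\otimes L)^{\vee}.
$$
Their dimensions $a$ and $b$ satisfy $b>0$ and $a-b\geq2(\ell-g+1)\geq4$.

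The fiber of $I$ over $L$ is open and dense in the projective space of lines in $A$. At its point $\phi$ the differential of $I\to\Pic^{\ell}(C)$ is, up to sign, the connecting map $\HH^0(T)\to\HH^1(\OO_C)$ of the triple
$$
0\longrightarrow\OO_C\overset{\phi}{\longrightarrow}V^{\vee}\otimes L\longrightarrow T\longrightarrow0 .
$$
The cokernel of this map is $\HH^1(V^{\vee}\otimes L)$. By generic smoothness, $\psi\mapsto\psi(\phi)$ is therefore an isomorphism $B\simeq N$. This holds for a dense set of $\phi\in A$. So the whole pairing $A\times B\to\HH^0(\omega_C)$ takes values in the $b$-dimensional space $N$.

Fix $0\neq\psi\in B$. Let $A_1\subset A$ be the kernel of $\psi$, and let $B_1\subset B$ consist of the elements proportional to $\psi$ over the function field of $C$. Denote their dimensions by $a_1$ and $b_1$. As $V$ has rank $2$, we obtain pairings without zero divisors
$$
A/A_1\times B_1\longrightarrow N,\qquad A_1\times B/B_1\longrightarrow N .
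$$
The spaces $A/A_1$ and $B_1$ are nonzero, so $a-a_1+b_1-1\leq b$, whence $a_1\geq b_1+3$. If $B_1\neq B$, the second pairing gives $a_1+b-b_1-1\leq b$, a contradiction. So $B_1=B$.

Consequently, vanishing at a smooth point of $C$ imposes at most one condition on $B$. For distinct smooth points $p_1,\dots,p_b$ the bundle $L'=L\otimes\OO_C(p_1+\dots+p_{b-1}-p_b)$ thus has $\HH^1(V^{\vee}\otimes L')\neq0$. If the points are general, no nonzero element of $N$ vanishes at all of them. This means that the map $(L,p_1,\dots,p_b)\mapsto L'$ from $Y\times C_{\mathrm{sm}}^b$ to $\Pic^{\ell+b-2}(C)$ has surjective differential, so it is dominant. But $\ell+b-2\geq g-1$, and adding points to $M$ shows that $\HH^1(V^{\vee}\otimes L')=0$ for general $L'$ of this degree. This contradiction proves the lemma.
\end{proof}

\section{Construction of components}

Let $\Hilb$ be the Hilbert scheme of all subschemes of $\PP$ of dimension at most $1$.

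\begin{Definition}
A \textit{datum} is a triple $(F,Z,\phi)$, where $F\in\fR$, the subscheme $Z\in\Hilb$ is disjoint from $\Sing(F)$, and $\phi:F|_Z\twoheadrightarrow Q$ is a point of $\Inv(F|_Z)$. Its \textit{kernel} is the sheaf $E=\ker(F\to Q)$.
\end{Definition}

Data form an algebraic stack $\fT$, namely the relative scheme of invertible quotients over an open substack of $\fR\times\Hilb$. We have two morphisms
$$
\fR\times\Hilb\overset{\pi}{\longleftarrow}\fT\overset{\Phi}{\longrightarrow}\fM,
$$
where $\pi$ forgets $\phi$ and $\Phi$ takes the kernel. Let $\fT^{\circ}\subset\fT$ be the open substack where the line bundle $T=Q^2(-e)$ on $Z$ satisfies $\HH^1(T(-4))=0$. If the $1$-dimensional part of $Z$ has degree $d$, then additivity of the Chern character gives
\begin{equation}\label{chern}
c_2(E)=c_2(F)+d,\qquad c_3(E)=c_3(F)+(e+4)d-2\chi(Q).
\end{equation}

We will use the following \textit{extension property} \cite[5.10.5, 6.3.1]{EGA}. Let $G$ be a coherent sheaf on $\PP\times S$, flat over a noetherian scheme $S$. Suppose that its fibers have depth at least $2$ at all points of a closed subset, and let $j$ be the inclusion of the complement. Then $G=j_*j^*G$.

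\begin{Lemma}\label{open}
The morphism $\Phi$ is a monomorphism. Its restriction to $\fT^{\circ}$ is an open immersion, and the restriction of $\pi$ to $\fT^{\circ}$ is smooth of relative dimension $\chi(T)$.
\end{Lemma}

\begin{proof}
A general quartic gives an injection $T(-4)\to T$ with $0$-dimensional cokernel. So $\HH^1(T)=0$ on $\fT^{\circ}$, which proves the assertion about $\pi$.

Let $(F_i,Z_i,\phi_i)$, $i=1,2$, be two families of data over a noetherian base, with kernels $E_i$. Let $j$ be the inclusion of the complement of $Z_1\cup Z_2$. The extension property gives $F_i=j_*j^*E_i$. So an isomorphism $E_1\simeq E_2$ extends uniquely to an isomorphism $F_1\simeq F_2$. The latter identifies the quotients, and hence their annihilators, which define the $Z_i$. Thus $\Phi$ is a monomorphism.

A smooth monomorphism is an open immersion, so it remains to check the infinitesimal lifting criterion for $\Phi$. Let $A'\to A$ be a surjection of Artin local $\Bbbk$-algebras with residue field $\Bbbk$, whose kernel is isomorphic to $\Bbbk$. Let $(F_A,Z_A,\phi_A)$ be a deformation over $A$ of $(F,Z,\phi)\in\fT^{\circ}$, with kernel $E_A$ and quotient $Q_A$. Given a flat lifting $E'$ of $E_A$ to $A'$, we must lift the datum so that its kernel is $E'$.

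We work on $U=\PP\setminus\Sing(F)$, and write $\OO$, $\OO_A$, $\OO'$ for the structure sheaves of $U$ over $\Bbbk$, $A$, $A'$. On $U$ the extension property gives $E^{\vee}=F^{\vee}$ and $E_A^{\vee}=F_A^{\vee}$. Apply $\sHom_{\OO'}(E',-)$ to the triple $0\to\OO\to\OO'\to\OO_A\to0$. Since $E'$ is flat over $A'$, we obtain the exact sequence
\begin{equation}\label{duals}
0\longrightarrow F^{\vee}\longrightarrow (E')^{\vee}\longrightarrow F_A^{\vee}\overset{\partial}{\longrightarrow}\sExt^1_{\OO}(E,\OO)=\sExt^2_{\OO}(Q,\OO).
\end{equation}

We claim that $\partial$ vanishes on the subsheaf
$$
E_A\otimes(\det F_A)^{-1}\ \subset\ F_A\otimes(\det F_A)^{-1}=F_A^{\vee}.
$$
The claim is local. By flatness, $E'$ has a finite free resolution on every small open set $U_0\subset U$. So the line bundle $\bigwedge^2E'|_{U_0\setminus Z}$ is trivial. By the extension property for $\OO'$, a trivialization extends to an alternating form $\theta':E'\times E'\to\OO'$ on $U_0$. Its reduction to $A$ trivializes $\det F_A$ outside $Z$, and therefore comes from a trivialization $\theta$ of $\det F_A$ on $U_0$. If $v$ is a local section of $E_A$ and $v'$ lifts it to $E'$, then the functional $\theta(v,-)$ lifts to $\theta'(v',-)$. This proves the claim.

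Thus $\partial$ factors through $Q_A\otimes(\det F_A)^{-1}$. Its target is annihilated by the maximal ideal of $A$, so it factors through $Q(-e)$. As $Q$ is invertible on $Z$, we can view $\partial$ as a global section of
$$
\sHom\big(Q(-e),\sExt^2(Q,\OO_{\PP})\big)\simeq\sExt^2(T,\OO_{\PP}).
$$
The sheaves $\sExt^{i}(T,\OO_{\PP})$ vanish for $i<2$. So by Serre duality
$$
\HH^0(\sExt^2(T,\OO_{\PP}))=\Ext^2(T,\OO_{\PP})=\HH^1(T(-4))^{\vee}=0,
$$
and $\partial=0$.

Now lift a local basis of $F_A^{\vee}$ to $(E')^{\vee}$. By (\ref{duals}) and the five lemma, the lift is a basis of $(E')^{\vee}$. So on $U$ the sheaf $(E')^{\vee\vee}$ is locally free, and the map $E'\to(E')^{\vee\vee}$ lifts $E_A\to F_A$ and is an isomorphism outside $Z$. Glue $(E')^{\vee\vee}$ on $U$ with $E'$ on $\PP\setminus Z$. We get a flat lifting $F'$ of $F_A$ and a morphism $E'\to F'$ which is injective on the closed fiber. By the local criterion of flatness this morphism is injective, and its cokernel $Q'$ is a flat lifting of $Q_A$. By Nakayama's lemma $Q'$ is locally cyclic. Hence it is an invertible sheaf on the subscheme $Z'$ defined by its annihilator, and $Z'$ is a flat lifting of $Z_A$. This is the required datum.
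\end{proof}

Now fix an irreducible component $\cR$ of $\fR$, with Chern classes $e$, $m$ and $c_3(\cR)$. Fix an irreducible component $\cH$ of the open subscheme of $\Hilb$ parameterizing integral curves of degree $d$ and genus $g$. Put $k=m+d$, and fix integers $s\geq0$ and $c\equiv ek\pmod 2$. (The congruence $c_3\equiv c_1c_2\pmod 2$ holds for every rank-2 sheaf on $\PP$.) By (\ref{chern}), a sheaf (\ref{main}) with $F\in\cR$ and $C\in\cH$ has Chern classes $(e,k,c)$ if and only if $L$ has degree
\begin{equation}\label{ell}
\ell=g-1-s+\tfrac12\big(c_3(\cR)-c+(e+4)d\big).
\end{equation}
For the line bundle $T_C=T|_C=L^2(-e)$ we then have
\begin{equation}\label{delta}
\delta:=\chi(T_C(-4))=2\ell-(e+4)d+1-g=c_3(\cR)-c+g-1-2s .
\end{equation}
So the bound (\ref{bound}) means $\delta\geq0$.

\begin{Definition}
Let $\fT(\cR,\cH,s)\subset\fT$ be the reduced locally closed substack of data $(F,C\sqcup W,\phi)$, where $F\in\cR$, $C\in\cH$, $W$ consists of $s$ distinct points, and $L=Q|_C$ has degree $\ell$. An irreducible component of $\cM(e,k,c)$ \textit{has type} $(\cR,\cH,s)$ if its general point is a stable sheaf which is the kernel of such a datum.
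\end{Definition}

Consider the following condition:
\begin{equation}\label{stab}
\left[
\begin{array}{l}
\cR\ \text{contains a $\mu$-stable sheaf, or}\\
m<d,\ \text{or}\\
m=d\ \text{ and }\ 4s+c>8d+4g-4 .
\end{array}\right.
\end{equation}
The next lemma refines the argument of \cite[Lemma~6]{I}.

\begin{Lemma}\label{stability}
If (\ref{stab}) fails, then no datum in $\fT(\cR,\cH,s)$ has a stable kernel. If (\ref{stab}) holds and $\ell>0$, then the kernel is stable whenever $(F,C,W)$ and $\phi|_W$ are general.
\end{Lemma}

\begin{proof}
If $F$ is $\mu$-stable then so is $E$, and $\mu$-stability is an open condition. So assume that $\cR$ contains no $\mu$-stable sheaf. Then $e=0$ and $\HH^0(F)\neq0$. Every section $\sigma\neq0$ of $F$ gives a triple $0\to\OO_{\PP}\to F\to I_Y\to0$ with $\dim Y\leq1$. Hence either $F=\OO_{\PP}^2$ or $h^0(F)=1$.

Stability of $E$ has to be tested only on its saturated rank-one subsheaves with $c_1=0$. These are the sheaves $E\cap\sigma\OO_{\PP}\simeq I_{Z_\sigma}$, where $Z_\sigma\subset C\sqcup W$ is defined by the annihilator of $\phi(\sigma)$. By Riemann--Roch,
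$$
\chi(E(j))-2\chi(I_{Z_\sigma}(j))=2\chi(\OO_{Z_\sigma}(j))-k(j+2)+c/2 .
$$
For $j\gg0$ this is at most
$$
(d-m)j+2(1-g+s)-2k+c/2,
$$
with equality if $Z_\sigma=C\sqcup W$. The last polynomial is positive for $j\gg0$ exactly in the second and third cases of (\ref{stab}). This proves the first assertion.

Let $\ell>0$. Then $\ker(F|_C\to L)$ has negative degree, so $Z_\sigma\supset C$ as soon as $\sigma|_C\neq0$. If $F=\OO_{\PP}^2$, this holds for all $\sigma$, and $E$ is stable because $m=0<d$. Otherwise $\sigma$ is unique up to a scalar. For general choices $\sigma|_C\neq0$ and $\phi(\sigma)$ is nonzero at each point of $W$. Then $Z_\sigma=C\sqcup W$, and $E$ is stable.
\end{proof}

To exclude components we need lower bounds which improve on (\ref{deformation}). The spectral sequence argument below is also used in \cite[Sect.~2]{AJT}.

\begin{Lemma}\label{lower}
The kernel $E$ of any datum in $\fT(\cR,\cH,s)$ satisfies
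$$
\dim_E\fM\geq\nu(k)+4s,\qquad \tau(E)\geq\nu(k)+4s+h^0(T_C(-4)).
$$
\end{Lemma}

\begin{proof}
Put $G=\ker(F\to L)$, so that $E=\ker(G\to\OO_W)$. The sheaf $G$ has $c_2(G)=k$. Its homological dimension is at most $1$, because $L$ is Cohen--Macaulay. Consider the stack of triples consisting of a sheaf in $\fM$ of homological dimension at most $1$, a set of $s$ points where it is locally free, and a one-dimensional quotient of its fiber at each of these points. The projection to the first entry is smooth of relative dimension $4s$. Taking the kernel is a monomorphism from this stack to $\fM$, by the argument in Lemma~\ref{open}, since these sheaves have depth at least $2$ at closed points. A monomorphism preserves automorphism groups and is injective on points and on tangent spaces. So
$$
\dim_E\fM\geq\dim_G\fM+4s,\qquad\tau(E)\geq\tau(G)+4s .
$$
By (\ref{deformation}) it remains to prove that $\dim\Ext^2(G,G)\geq h^0(T_C(-4))$.

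On a general line $\sHom(G,G)$ is a sum of line bundles of degree at least $-1$. So it has no nonzero map to $\OO_{\PP}(-4)$, that is, $\HH^3(\sHom(G,G))=0$. The local-to-global spectral sequence then gives $\dim\Ext^2(G,G)\geq h^1(\sExt^1(G,G))$. Near $C$ we have
$$
\sExt^1(G,G)\simeq\sExt^1(G,\OO_{\PP})\otimes G\simeq\omega_C(4)\otimes L^{-1}\otimes G,
$$
and $G$ maps onto $\ker(F|_C\to L)=L^{-1}(e)$. So the $1$-dimensional sheaf $\sExt^1(G,G)$ maps onto $\omega_C(4)\otimes T_C^{-1}$. Therefore
$$
h^1(\sExt^1(G,G))\geq h^1(\omega_C(4)\otimes T_C^{-1})=h^0(T_C(-4)),
$$
as required.
\end{proof}

\section{Existence and uniqueness of components}

We keep the notation of Section 3. In particular $\cR$ and $\cH$ are arbitrary components, and $\ell$ and $\delta$ are given by (\ref{ell}) and (\ref{delta}). If $\cR$ contains a stable sheaf, then $\dim\cR+1$ is the dimension of the corresponding component of the moduli scheme.

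\begin{Theorem}\label{Main}
Assume the condition (\ref{stab}).
\begin{itemize}
\item[(i)] If $2s\leq c_3(\cR)-c+g-1$, then $\cM(e,k,c)$ has an irreducible component of type $(\cR,\cH,s)$ of dimension
$$
(\dim\cR+1)+\dim\cH+4d+\delta+4s .
$$
Its multiplicity is the product of the multiplicities of $\cR$ and $\cH$. For its general sheaf (\ref{main}) the triple $(F,C,W)$ is general.
\item[(ii)] If $\ell>g$, then there is at most one component of type $(\cR,\cH,s)$. For its general sheaf, $L$ is general in $\Pic^{\ell}(C)$.
\item[(iii)] Suppose that $\cR$ and $\cH$ have the expected dimensions $\nu(m)$ and $4d$, and that $2s>c_3(\cR)-c+g-1$. Then there is no generically reduced component of type $(\cR,\cH,s)$. If moreover $g<4d$, then there is no component of this type.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) Let $\mathcal{U}\subset\fR\times\Hilb$ consist of the pairs $(F,C\sqcup W)$ such that $F$ lies on no component other than $\cR$, the integral curve $C$ lies on no component other than $\cH$, and $W$ consists of $s$ distinct points. Near $C\sqcup W$ the scheme $\Hilb$ is the product of the Hilbert schemes at $C$ and at $W$, and the second factor is smooth of dimension $3s$. So $\mathcal{U}$ is an irreducible open substack of dimension $\dim\cR+\dim\cH+3s$. Its multiplicity is the product of those of $\cR$ and $\cH$.

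The group $\mathrm{PGL}(4)$ is connected, so it preserves every component of $\Hilb$. Since $\delta\geq0$, Lemmas \ref{start} and \ref{all degrees} show that the open substack
$$
\mathfrak{V}=\{(F,C\sqcup W,\phi)\in\fT^{\circ}\cap\pi^{-1}(\mathcal{U})\ |\ \deg L=\ell\}
$$
is non-empty. By Lemma~\ref{open} it is smooth over $\mathcal{U}$, of relative dimension $\chi(T)=4d+\delta+s$. So each component of $\mathfrak{V}$ dominates $\mathcal{U}$ and has the same multiplicity as $\mathcal{U}$. The inequality $\delta\geq0$ implies $\ell>0$, and $\phi|_W$ can be changed without leaving $\mathfrak{V}$. Hence by Lemma~\ref{stability} the open part of $\mathfrak{V}$ where the kernel is stable is non-empty. By Lemma~\ref{open} this part is isomorphic to an open substack of the stable locus of $\fM$. It is therefore a $\mathbb{G}_m$-gerbe over an open subscheme of $\cM(e,k,c)$. The closure of any irreducible component of this subscheme has the stated properties.

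(ii) If $\ell>g$, then $\HH^1(T)=0$ at every point of $\fT(\cR,\cH,s)$. So the projection $\fT(\cR,\cH,s)\to\cR\times\cH$ is open. Consider the pairs $(F,C)\in\cR\times\cH$ with $C\cap\Sing(F)=\emptyset$ for which $F|_C$ satisfies the hypothesis of Lemma~\ref{irreducible}. They form an open set, because a line bundle on a curve extends to any deformation of the curve. This set is non-empty by Lemma~\ref{start}(i). The fiber over such a pair is the product of $\Inv_\ell(F|_C)$ and the irreducible variety of pairs $(W,\phi|_W)$. By Lemma~\ref{irreducible} it is empty, or it is irreducible and dominates $\Pic^{\ell}(C)$. It follows that $\fT(\cR,\cH,s)$ is empty or irreducible. A component of type $(\cR,\cH,s)$ must then be the closure of the set of all stable kernels, which proves (ii).

(iii) Suppose that a component $\mathcal{N}$ of type $(\cR,\cH,s)$ exists. Take a general point of an irreducible locally closed substack of $\fT(\cR,\cH,s)$ whose kernels are dense in $\mathcal{N}$, and let $E$ be its kernel. The fiber of $\pi$ at this point has tangent space of dimension $h^0(T_C)+s$. Since $\nu(k)=\nu(m)+8d$, we obtain
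\begin{equation}\label{upper}
\dim_E\fM\ \leq\ \nu(m)+4d+3s+h^0(T_C)+s\ =\ \nu(k)+4s+h^0(T_C)-4d .
\end{equation}
By Lemma~\ref{lower} this gives $h^0(T_C)\geq4d$. But $\chi(T_C)=4d+\delta<4d$, so $h^1(T_C)>0$. Hence $T_C$ embeds in $\omega_C$, and $g\geq h^0(T_C)\geq4d$. This proves the last assertion.

If $\mathcal{N}$ is generically reduced, then $\dim_E\fM=\tau(E)$. Now (\ref{upper}) and Lemma~\ref{lower} give $h^0(T_C)-h^0(T_C(-4))\geq4d$. By Riemann--Roch this means $h^1(T_C)\geq h^1(T_C(-4))$. On the other hand, $h^1(T_C)>0$, and Hopf's lemma for the multiplication map
$$
\Hom(T_C,\omega_C)\times\HH^0(\OO_C(4))\longrightarrow\Hom(T_C(-4),\omega_C)
$$
gives $h^1(T_C(-4))>h^1(T_C)$. This is a contradiction.
\end{proof}

In particular, let $\cR$ and $\cH$ be generically smooth of the expected dimension. Then a generically smooth component of type $(\cR,\cH,s)$ exists if and only if (\ref{bound}) and (\ref{stab}) hold. We do not know whether the hypothesis $g<4d$ is needed in the last assertion of (iii), nor how many components of a given type there are when $\ell\leq g$.

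Let us compare Theorem~\ref{Main} with \cite{I}. Put $e=c=0$ and $c_3(\cR)=2n$. The families $\mathcal{S}_{a,b,c}$ and $\mathcal{V}_m$ are dense in generically smooth components of $\fR$ of the expected dimension \cite[Sect.~2]{I}. For $s\leq n$ we have $\ell\geq g-1+2d>g$, so by (ii) we recover the components of \cite{I}. For complete intersections of surfaces of degrees $d_1\leq d_2$ we obtain a generically smooth component in the whole range
$$
0\ \leq\ s\ \leq\ n+\tfrac14\,d_1d_2(d_1+d_2-4).
$$
If $d_2\leq3$, then $\HH^1(N_{C/\PP})=0$ and $g<4d$, so by (iii) this range is exact. In the same way the range $s<n$ for smooth rational curves is exact.

Next let $\cH$ be Mumford's component \cite{M}. It is generically non-reduced, with $d=14$, $g=24$ and $\dim\cH=56=4d$. For $k>14$ take for $\cR$ any component containing a stable vector bundle with $c_1=0$, $c_2=k-14$. For $k=14$ take $\cR=\{\OO_{\PP}^2\}$, which has dimension $-4=\nu(0)$. For $c=0$ the bound (\ref{bound}) reads $s\leq11$, and the number $s$ is determined by $E^{\vee\vee}/E$. So \textit{for every $k\geq14$ the scheme $\cM(k)$ has at least twelve generically non-reduced components}. For $k=14$ we have $\ell=51-s$, and by (ii) and (iii) the pair $(\cR,\cH)$ gives exactly twelve components. Their dimensions are $132+2s$, $0\leq s\leq11$, and the one with $s=0$ is the component of \cite{L}.

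\begin{Remark}\label{excess}
The assumption on dimensions in (iii) cannot be omitted. Let $\Pi\subset\PP$ be a plane, and let $G_0$ be the cokernel of a map $\OO_\Pi(-2)\to\OO_\Pi^3$ given by three conics without common zeros. This is a stable bundle with $c_1=2$. Put $G=G_0(-6)$. The bundle $G^{\vee}=G_0(4)$ is globally generated. So the cokernel of a general map $G\to\OO_\Pi^2$ is a line bundle $L$ on a smooth plane curve of degree $10$ and genus $36$, with $\chi(L)=2-\chi(G)=-7$. The sheaf $E=\ker(\OO_{\PP}^2\to L)$ is stable by the proof of Lemma~\ref{stability}. It has $c_3(E)=54$ and $\delta=-19$, and it fits into the triple
\begin{equation}\label{planar}
0\longrightarrow\OO_{\PP}(-1)^2\longrightarrow E\longrightarrow G\longrightarrow0 .
\end{equation}
Since $\HH^1(G(1))=\HH^1(G_0)^{\vee}=0$, this triple extends to every small deformation of $E$, and its first term is rigid. The resolution $0\to\OO_\Pi(-2)^3\to\OO_\Pi^6\to S^2G_0\to0$ shows that $h^0(\sEnd(G)(1))=3$. Hence $\dim\Ext^1_{\PP}(G,G)\leq h^1(\sEnd(G))+3$. The right side is the dimension at $G$ of the family of stable bundles on planes. So all small deformations of $G$ are bundles on planes. Multiplication by the equation of the plane then embeds a deformation of $E$ in $\OO_{\PP}^2$. The quotient is a planar deformation of $L$, hence again a line bundle on a smooth plane curve. Thus a component of $\cM(0,10,54)$ through $E$ has type $(\{\OO_{\PP}^2\},\cH,0)$, where $\cH$ is the component of plane curves. Here $\delta<0$ and $g<4d$, but $\dim\cH=68>4d$.
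\end{Remark}

\begin{Remark}
At the end of \cite{I} it is suggested that several disjoint curves can be used at once. This holds for arbitrary components $\cH_1,\dots,\cH_r$ of integral curves. Let $2\ell_i\geq g_i-1+(e+4)d_i$ for each $i$, and suppose that $\cR$ contains a $\mu$-stable sheaf or that $m<\sum d_i$. By Lemmas \ref{all degrees} and \ref{open}, a general pair in $\cR\times\cH_i$ carries a quotient of degree $\ell_i$ with $\HH^1(T(-4))=0$. General curves $C_i\in\cH_i$ are disjoint, so these quotients define points of $\fT^{\circ}$ with $Z=C_1\sqcup\dots\sqcup C_r\sqcup W$. The kernels are stable as in Lemma~\ref{stability}, since $Z_\sigma$ contains all the $C_i$. Lemma~\ref{open} now gives a component for every $s$.
\end{Remark}

Finally, Lemma~\ref{open} puts no condition on the singularities of $Z$. This allows us to transfer to $\cM(k)$ the local structure of $\Hilb$ at any point, including non-reduced curves and curves with embedded points.

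\begin{Theorem}
Let $Z\subset\PP$ be any closed subscheme of dimension at most $1$. Then there are an integer $k$, a stable sheaf $[E]\in\cM(k)$ and a pointed scheme which has smooth morphisms both to $(\cM(k),[E])$ and to $(\Hilb,[Z])$.
\end{Theorem}

\begin{proof}
For $a\geq1$ let $F$ be the cokernel of a general map $\OO_{\PP}(-a-1)^{2a}\to\OO_{\PP}(-a)^{2a+2}$. It belongs to the family $\mathcal{S}_{0,0,2a}$ of \cite{JMT} (see also \cite[Sect.~2]{I}). It is $\mu$-stable and reflexive, with $c_1(F)=0$, $c_3(F)=\binom{2a+2}{3}$ and $\Ext^2(F,F)=0$. After a translation of $F$ we have $\Sing(F)\cap Z=\emptyset$. The sheaf $F^{\vee}(a)\simeq F(a)$ is globally generated of rank $2$, so a general section has no zeros on $Z$. It gives a surjection $F\to\OO_Z(a)$. For $a\gg0$ we have $\HH^1(\OO_Z(2a-4))=0$, and the integer
$$
s=\frac12\binom{2a+2}{3}+2d-\chi(\OO_Z(a))
$$
is non-negative, where $d$ is the degree of the $1$-dimensional part of $Z$. Adding quotients at a set $W$ of $s$ general points, we obtain a point of $\fT^{\circ}$. Its kernel $E$ is $\mu$-stable, and $c_3(E)=0$ by (\ref{chern}). By Lemma~\ref{open}, near this point $\fT^{\circ}$ is smooth over $\cM(c_2(E))$ and over $\fR\times\Hilb$. The stack $\fR$ is smooth at $F$, and $(\Hilb,[Z\sqcup W])$ is \'etale locally the product of $(\Hilb,[Z])$ and $\mathbb{A}^{3s}$. So a suitable smooth chart of $\fT^{\circ}$ is the required pointed scheme.
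\end{proof}

\end{document}
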